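\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tb}{\operatorname{tb}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eox}{\hfill$\blacklozenge$}

\begin{document}

\title{Stable polynomials with a curve of zeros on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
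We characterize the irreducible polynomials in two variables that have no zeros in the unit ball and infinitely many zeros on the unit sphere. This answers a question of Knese, Pascoe and Sola. We show that the zero set of such a polynomial is determined, up to automorphisms of the ball, by its normalization, a real structure and its cusps. In the rational case the cusps can be prescribed freely, and we give all of the curves in closed form. Finally, we construct examples of every genus and show that every knot is concordant to the boundary zero set of one of these polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Call $p\in\C[z_1,z_2]$ \textbf{stable} if it has no zeros in the unit ball
\[
\B=\{(z_1,z_2)\in\C^2:|z_1|^2+|z_2|^2<1\}.
\]
The zeros of a stable polynomial on $\partial\B$ decide its cyclicity in Dirichlet-type spaces \cite{KV} and the boundedness of rational functions having it as denominator \cite{KPS}. We call $p$ \textbf{spherical} if it is irreducible, stable, and has infinitely many zeros on $\partial\B$. The corresponding polynomials on the bidisk are well understood, because they are invariant under reflection through the torus \cite{AM,AMS}. The ball has no such reflection.

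Knese, Pascoe and Sola recently described the local branches of stable polynomials on $\B$, and posed the following problem \cite[Question 1.4]{KPS}:
\begin{quote}
Characterize the irreducible polynomials with no zeros in $\B$ and infinitely many zeros on $\partial\B$.
\end{quote}
The examples they list are quadrics such as $1-2z_1z_2$. They observe that the algebraicity of a local branch depends on the exactness of an Abelian differential, but they leave open how to ensure that the resulting curve avoids the whole ball. Further local results are in \cite{Vav,VWZ}. The other examples known to us are the binomials $1-cz_1^jz_2^k$, which occur in Rudolph's work on links \cite{Ru92}; see also \cite{BP}.

The next two subsections describe our answer.

\subsection{Characterization and rigidity}

Let $C\subset\PP^2$ be the projective zero set of an irreducible polynomial $p$, and let $f:X\to C$ be its normalization. The Hermitian form that defines $\B$ assigns a pole to each line. We say that $C$ is \textbf{self-polar} if the poles of its tangent lines lie on $C$. In that case the pole of the tangent at $s\in X$ is $f(\sigma s)$, for an antiholomorphic involution $\sigma$ of $X$. This involution replaces the missing reflection.

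\begin{theorem*}[\textbf{Characterization}]
An irreducible polynomial $p$ of degree at least $2$ is spherical if and only if $p(0)\ne0$, its zero set is self-polar, and $f(s)$, $f(\sigma s)$ are collinear with the origin only when $\sigma s=s$.
\end{theorem*}

The formal statement, Theorem \ref{thm:char}, also produces all spherical polynomials from a single Abelian integral. The \textbf{cusp divisor} $D$ of $p$ is the divisor of zeros of $df$.

\begin{theorem*}[\textbf{Rigidity}]
The zero sets of two spherical polynomials differ by an automorphism of $\B$ if and only if their triples $(X,\sigma,D)$ are isomorphic.
\end{theorem*}

This is proved as Theorem \ref{thm:rigid}. It implies, for instance, that all spherical quadrics are equivalent.

\subsection{Rational curves, higher genus and knots}

We use \textbf{Siegel coordinates} $(Z,W)$, in which the ball is $\Im W>|Z|^2$. Let $s_1,\dots,s_N$ be distinct non-real numbers, no two of them conjugate, and set
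\begin{equation}\label{eq:K}
K=\left(\frac{-1}{(\bar s_j-s_k)^2}\right)_{j,k=1}^N,\qquad \one=(1,\dots,1)^T.
\end{equation}
Given a solution $a$ of $Ka=\one$, define
\begin{equation}\label{eq:ZW}
Z(s)=s-\sum_k\frac{a_k}{s-s_k},\qquad
W(s)=is^2-2i\sum_k a_k\left(1+\frac{\overline{Z(\bar s_k)}}{s-s_k}\right).
\end{equation}

\begin{theorem*}[\textbf{Rational Curves}]
If $K$ is positive definite, then \eqref{eq:ZW} parametrizes the zero set of a spherical polynomial of degree $N+2$. Up to automorphisms of $\B$, every spherical polynomial with rational zero set arises in this way.
\end{theorem*}

We deduce the converse half by showing that the cusps can be placed arbitrarily; see Theorem \ref{thm:rational}. This parallels Heins's theorem that a finite Blaschke product with given critical points exists and is essentially unique \cite{Heins}.

The boundary zeros of a spherical polynomial form an immersed Legendrian curve. Rudolph \cite{Ru92,Ru95} showed that every link type is cut out on $\partial\B$ by some \emph{holomorphic} function with no zeros in $\B$. Explicit functions have been known only for torus links \cite{BP,Bode}. For polynomials we prove the following in Theorems \ref{thm:genus} and \ref{thm:knots}.

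\begin{theorem*}[\textbf{Genus and Knots}]
The double of every compact bordered Riemann surface is the normalization of the zero set of a spherical polynomial. The figure-eight knot is the boundary zero set of a spherical polynomial, and every knot is concordant to such a boundary zero set.
\end{theorem*}

The characterization and rigidity theorems hold in every genus. We do not determine which triples $(X,\sigma,D)$ occur in positive genus, or whether every knot occurs up to isotopy.

\subsection{Structure of the paper}
Section \ref{sec:polar} proves the characterization, and Section \ref{sec:rigid} proves rigidity. Section \ref{sec:rational} classifies the rational curves. Section \ref{sec:deform} constructs examples by deforming multiple covers.

\section{Self-polar curves}\label{sec:polar}

\subsection{The polar map}

On $\C^3$ put $\langle u,v\rangle=-u_0\bar v_0+u_1\bar v_1+u_2\bar v_2$ and $J=\operatorname{diag}(-1,1,1)$. Then $\B=\{[u]:\langle u,u\rangle<0\}$, and its automorphisms are induced by $U(2,1)$. The \textbf{pole} of a line is its orthogonal complement.

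Let $X$ be a compact connected Riemann surface, and let $f:X\to\PP^2$ be holomorphic with image not contained in a line. We write $z$ for a local non-vanishing holomorphic lift of $f$, and put $\rho=\langle z,z\rangle$. The image avoids $\B$ exactly when $\rho\ge0$.

Let $f^\perp(s)$ be the pole of the tangent line to the branch of $f$ at $s$. The map $f^\perp$ is antiholomorphic, and its lifts satisfy $\langle z,z^\perp\rangle=\langle z',z^\perp\rangle=0$. Differentiating the first identity shows that $(f^\perp)^\perp=f$. Hence, if $f$ is the normalization of a self-polar curve, then $f^\perp=f\circ\sigma$ for a unique antiholomorphic involution $\sigma$. Its fixed set $X^\sigma$ is a finite union of disjoint analytic circles, and $\rho=0$ on it. For a meromorphic function $F$ we write $F^\#=\overline{F\circ\sigma}$.

In Siegel coordinates the form is
\[
\langle(1,Z,W),(1,Z_1,W_1)\rangle=Z\bar Z_1-\tfrac1{2i}(W-\bar W_1),
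\]
so $\rho=|Z|^2-\Im W$. The line at infinity touches the sphere at the point $\omega=[0:0:1]$, and $Z$ is the projection from $\omega$. Any two points of the sphere can be taken as the origin and $\omega$. The polar map is given by
\begin{equation}\label{eq:polar}
\overline{Z^\perp}=\frac1{2i}\frac{dW}{dZ},\qquad \overline{W^\perp}=W-Z\frac{dW}{dZ}.
\end{equation}
It follows that
\begin{equation}\label{eq:eikonal}
\left|\frac{\partial\rho}{\partial Z}\right|^2=|Z-Z^\perp|^2=\rho+\rho^\perp,
\qquad\text{where }\rho^\perp=|Z^\perp|^2-\Im W^\perp .
\end{equation}

\begin{definition}
Let $\sigma$ be an antiholomorphic involution of $X$ with $X^\sigma\neq\emptyset$. The map $f$ is \textbf{tangential} if $f^\perp=f\circ\sigma$, $\rho>0$ off $X^\sigma$, and $df\neq0$ on $X^\sigma$.
\end{definition}

We do not require $f$ to be birational onto its image. That image is always the zero set of a spherical polynomial. We record two more properties of tangential maps.

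First, choose a coordinate $s=x+iy$ in which $\sigma s=\bar s$. Since $\rho=\langle z',z\rangle=0$ on $y=0$, we have
\begin{equation}\label{eq:y2}
\rho=y^2q,\qquad q\text{ real analytic and positive near }y=0.
\end{equation}
Indeed, $q=2\langle z',z'\rangle$ on $y=0$, and $z'$ is orthogonal but not proportional to the null vector $z$.

Second, if $s\notin X^\sigma$, then $f(s)$ and $f(\sigma s)$ are represented by orthogonal positive vectors. So they are distinct, and
\begin{equation}\label{eq:chord}
\text{the line through $f(s)$ and $f(\sigma s)$ misses }\overline\B .
\end{equation}

\begin{proposition}\label{prop:tangential}
The zero set of a spherical polynomial is self-polar, and its normalization is a tangential map. In particular, a spherical polynomial has no isolated boundary zeros.
\end{proposition}

The smoothness of boundary arcs, which is part of this statement, is known from \cite{KPS,Vav}. The leading-term inequalities below appear in \cite[Proposition 1.3]{KPS}.

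\begin{proof}
A line that avoids $\B$ meets the sphere at most once, so $C$ is not a line. Suppose $f(s)$ is a nonsingular point of $C$ on the sphere. Then $\rho$ has a minimum at $s$, so $\langle z',z\rangle=0$ and $f^\perp(s)=f(s)$. The irreducible algebraic curves $C$ and $f^\perp(X)$ therefore share infinitely many points and coincide. Also $\sigma s=s$ for each such $s$.

Now let $s_0$ be any zero of $\rho$. Take Siegel coordinates with origin $f(s_0)$, and a local parameter $u$ such that $Z=u^k$ and $W=\beta u^l+\cdots$ with $\beta\ne0$. Since $\rho\ge0$, we have $l\ge2k$, and $|\beta|\le1$ if $l=2k$. By \eqref{eq:polar},
\[
\overline{Z^\perp}=\frac{l\beta}{2ik}u^{l-k}+\cdots,\qquad
\overline{W^\perp}=\Big(1-\frac lk\Big)\beta u^l+\cdots .
\]
This branch also lies on $C$, so $\rho^\perp\ge0$. Hence $l\ge2(l-k)$, which gives $l=2k$. Then $|\beta|\le|\beta|^2$, so $|\beta|=1$. Consequently $\sqrt\rho=o(|Z|)$ along each of the $2k$ rays $\beta u^{2k}\in i(0,\infty)$.

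Fix a small $\eta>0$. Take $u_1$ near $0$ on one of these rays, and put $Z_1=u_1^k$. On the disk $|Z-Z_1|\le\eta|Z_1|$ in the sheet through $u_1$, the function
\[
\sqrt\rho+\tfrac12|Z-Z_1|
\]
has an interior minimum. Wherever $\rho>0$, the gradient of $\sqrt\rho$ with respect to $Z$ has length at least $1$, by \eqref{eq:eikonal}. So $\rho=0$ at the minimum. This point lies over a nonsingular point of $C$, and hence belongs to $X^\sigma$.

Thus $X^\sigma$ accumulates at $s_0$ in $2k$ different directions. Since $X^\sigma$ is a closed smooth curve, $s_0\in X^\sigma$ and $k=1$.
\end{proof}

\subsection{The characterization}

\begin{theorem}\label{thm:char}
Let $p$ be irreducible of degree at least $2$, with projective zero set $C$ and normalization $f$. The following are equivalent.
\begin{itemize}
\item[a.] $p$ is spherical.
\item[b.] $p(0)\ne0$, the curve $C$ is self-polar, and $f(s)$, $f(\sigma s)$ lie on a common line through the origin only when $\sigma s=s$.
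\item[c.] In suitable Siegel coordinates, $C$ is the image of a map $(Z,W)$ of the following form. The function $Z$ is nonconstant and meromorphic on a compact Riemann surface $X$, which has an antiholomorphic involution $\sigma$ with $X^\sigma\ne\emptyset$, and
\begin{itemize}
\item[(i)] $Z$ is finite on $X^\sigma$, and $Z(s)\neq Z(\sigma s)$ in $\PP^1$ for $s\notin X^\sigma$;
\item[(ii)] $Z^\#dZ$ is exact and has poles only at poles of $Z$;
\item[(iii)] $W=2i\int Z^\#dZ$, with $\Im W=|Z|^2$ at some point of $X^\sigma$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). Then (b) follows from Proposition \ref{prop:tangential} and \eqref{eq:chord}. For (c), choose $\omega\notin C$. Then $W$ has poles only where $Z$ does, and \eqref{eq:polar} gives $dW=2iZ^\#dZ$. Condition (i) follows from $\omega\notin C$ and \eqref{eq:chord}.

Assume (b), and let $f(s)\ne0$ be a point of $C$ nearest to the origin. The leading term of $f-f(s)$ must be orthogonal to $f(s)$ in $\C^2$. So the tangent line at $s$ has pole $f(s)/|f(s)|^2$, and (b) forces $\sigma s=s$. Hence $|f(s)|=1$ and $p$ is stable. It vanishes on the infinite set $f(X^\sigma)\subset\partial\B$.

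Assume (c). The function $W-W^\#-2iZZ^\#$ has zero differential and vanishes at a point of $X^\sigma$. It therefore vanishes identically, and $\rho=|Z|^2-\Im W$ is zero on $X^\sigma$. At a pole of $Z$ the function $Z^\#$ is finite by (i), so $W=O(Z)$ and $\rho\to+\infty$. By (ii), $\rho$ attains its minimum at a point $s$ where $Z$ and $W$ are finite. Write
\begin{gather*}
\rho-\rho(s)=|Z-Z(s)|^2+\Re\Phi,\\
\Phi=2\overline{Z(s)}\,(Z-Z(s))+i(W-W(s)).
\end{gather*}
Then $d\Phi=2(\overline{Z(s)}-Z^\#)\,dZ$. If $s\notin X^\sigma$, then (i) shows that $\Phi$ vanishes at $s$ to order at most that of $Z-Z(s)$. In that case $\rho-\rho(s)$ changes sign, which is impossible. So $s\in X^\sigma$ and $\rho\geq0$, which gives (a).
\end{proof}

\begin{remark}
Self-polarity is a divisibility condition. Let $P$ be the homogenization of $p$, and let $\bar P$ have the conjugate coefficients. Then $C$ is self-polar exactly when $P$ divides $\bar P(-\partial_0P,\partial_1P,\partial_2P)$.
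\end{remark}

\begin{example}\label{ex:mono}
Let $j,k\geq1$ be coprime and $d=j+k$. The map
\[
f(x)=\big(\sqrt{j/d}\;x^k,\ \sqrt{k/d}\;x^{-j}\big)
\]
normalizes a curve $z_1^jz_2^k=\text{const}$. The arithmetic-geometric mean inequality gives $|f|\geq1$, with equality exactly on the unit circle $\T$. So $f$ is tangential, with $\sigma x=1/\bar x$ and cusp divisor $(j-1)[0]+(k-1)[\infty]$. We use the case $k=1$ in Section \ref{sec:deform}. \eox
\end{example}

\section{Rigidity}\label{sec:rigid}

In this section we attach to each tangential map a conformal metric that solves a Toda system. We then compare two such metrics by the maximum principle. Arguments of this kind go back to Ahlfors and Heins \cite{Heins}; see \cite{LM} for Toda systems. The last step is Calabi's polarization argument \cite{Cal}.

Let $f$ be tangential of degree $d$, with cusp divisor $D$, and let $X$ have genus $g$. The vector $J\,\overline{z\times z'}$ is orthogonal to $z$ and $z'$. Hence
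\begin{equation}\label{eq:cross}
z\times z'=R\,Jz^\#,
\end{equation}
where $z^\#$ is formed from a lift near $\sigma s$, and $R$ is holomorphic with divisor $D$. Comparing degrees gives
\begin{equation}\label{eq:degree}
\deg D=d+2g-2 .
\end{equation}
Write $\partial\bar\partial$ for $\partial^2/\partial s\,\partial\bar s$. From the identity $\langle u,u\rangle\langle v,v\rangle-|\langle u,v\rangle|^2=-\langle u\times v,u\times v\rangle$ we obtain, off $X^\sigma$,
\begin{equation}\label{eq:lambda}
\lambda:=-\partial\bar\partial\log\rho=\frac{|R|^2\,(\rho\circ\sigma)}{\rho^2}\ \ge0 .
\end{equation}
The metric $\lambda\,|ds|^2$ does not depend on the lift. Let $\sigma^*\lambda$ be the density of its pullback by $\sigma$. Taking logarithms in \eqref{eq:lambda} gives
\begin{equation}\label{eq:toda}
\partial\bar\partial\log\lambda=2\lambda-\sigma^*\lambda\qquad\text{off }X^\sigma\cup D .
\end{equation}

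\begin{theorem}\label{thm:rigid}
Let $f_1,f_2$ be tangential maps of $(X,\sigma)$ with the same cusp divisor. Then $f_1=U\circ f_2$ for an automorphism $U$ of $\B$.
\end{theorem}

\begin{proof}
By \eqref{eq:lambda}, the function $u=\log(\lambda_1/\lambda_2)$ is smooth on $X\setminus X^\sigma$. By \eqref{eq:y2}, $\lambda_j=1/(2y^2)+O(1)$ near $X^\sigma$. So $u$ extends continuously by zero to $X^\sigma$. Put $v=2u+u\circ\sigma$. Then \eqref{eq:toda} gives
\[
\partial\bar\partial v=3\lambda_2(e^u-1),\qquad 3u=2v-v\circ\sigma .
\]
Suppose $v$ has a positive maximum at $s_0$. Then $s_0\notin X^\sigma$ and $3u(s_0)\geq v(s_0)>0$. So $v$ is subharmonic near $s_0$, with positive Laplacian off $D$. This contradicts the strong maximum principle. Thus $v\le0$, and by symmetry $v=0$. Hence $\lambda_1=\lambda_2$.

On a small disk $\log(\rho_1/\rho_2)$ is now harmonic, so we can choose lifts with $\rho_1=\rho_2$. Polarizing gives $\langle z_1(s),z_1(t)\rangle=\langle z_2(s),z_2(t)\rangle$. The values of each lift span $\C^3$, so $z_1=Uz_2$ with $U\in U(2,1)$.
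\end{proof}

Automorphisms of $\B$ commute with taking poles, so they preserve $(X,\sigma,D)$. The Rigidity Theorem of the introduction follows.

\begin{example}
By \eqref{eq:degree}, a spherical polynomial without cusps is a quadric. All spherical quadrics have $g=0$ and $D=0$, so they are equivalent to $1-2z_1z_2$. This includes the example $W+W^2-Z^2$ of \cite{KPS}. A spherical cubic has a cusp by \eqref{eq:degree}. It is therefore rational with exactly one cusp, and it is equivalent to the cubic of Example \ref{ex:mono}. \eox
\end{example}

\section{Rational curves}\label{sec:rational}

Throughout this section $X=\PP^1$ and $\sigma s=\bar s$. Every antiholomorphic involution of $\PP^1$ with a fixed point has this form in a suitable coordinate. Let $f$ be tangential of degree $N+2$, and let $z$ be a polynomial lift without zeros. The polynomial $\langle z(s),z(t)\rangle$ in $s,\bar t$ vanishes to second order on $s=\bar t$. So
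\[
Q(s,t)=-\frac{\langle z(s),z(t)\rangle}{(s-\bar t)^2}
\]
is a Hermitian polynomial kernel. We call $f$ \textbf{positive} if this kernel is positive semidefinite. The property is unaffected by $U(2,1)$, by real M\"obius changes of $s$, and by rescaling the lift.

\begin{theorem}\label{thm:rational}
The following hold.
\begin{itemize}
\item[a.] Every effective divisor on $\C\setminus\R$ is the cusp divisor of a tangential map of $\PP^1$, which is unique up to automorphisms of $\B$.
\item[b.] Every tangential map of $\PP^1$ is positive.
\item[c.] Up to automorphisms of $\B$ and real M\"obius changes of $s$, the birational tangential maps of $\PP^1$ are exactly the maps \eqref{eq:ZW} with $K$ positive definite.
\end{itemize}
\end{theorem}

We prove this by a continuity method, as Zakeri \cite{Zak} did for Blaschke products. The first two lemmas provide coordinates, and the third provides compactness.

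\subsection{Coordinates}

\begin{lemma}\label{lem:formula}
Let $K$ be as in \eqref{eq:K}, let $Ka=\one$, and define $Z,W$ by \eqref{eq:ZW}. Put $z=(1,Z,W)$ and $v_k(s)=a_k/(s-s_k)$. Then $dW=2iZ^\#dZ$ and
\begin{equation}\label{eq:sos}
-\frac{\langle z(s),z(t)\rangle}{(s-\bar t)^2}=\frac12+v(t)^*Kv(s).
\end{equation}
If $K$ is positive semidefinite, then it is positive definite, and $(Z,W)$ is a positive birational tangential map of degree $N+2$. Its cusp divisor is the zero divisor of $Z'$ minus $\sum_k[\bar s_k]$.
\end{lemma}

\begin{proof}
The equation $Ka=\one$ says that $Z'(\bar s_j)=0$ for all $j$, or equivalently $(Z^\#)'(s_j)=0$. So $Z^\#Z'$ is regular at $\bar s_k$, and its principal part at $s_k$ is $a_kZ^\#(s_k)/(s-s_k)^2$. Its polynomial part is $s$. Hence $W'=2iZ^\#Z'$, and $W-W^\#-2iZZ^\#$ is constant. Since $\sum_k a_k=a^*Ka$ is real, expanding at infinity shows that this constant is zero.

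It follows that $\langle z(s),z(t)\rangle$ vanishes to second order on $s=\bar t$. So the left side of \eqref{eq:sos} is rational in $s$ and $\bar t$, with at most simple poles, located at $s=s_k$ and $\bar t=\bar s_j$. It tends to $\frac12$ as either variable tends to infinity. Its double residue at $(s_k,\bar s_j)$ comes from $Z(s)\overline{Z(t)}$ and equals $a_k\bar a_jK_{jk}$. Partial fractions now give \eqref{eq:sos}.

Suppose $K\geq0$. With $S=\operatorname{diag}(s_k)$ we have
\begin{equation}\label{eq:rankone}
2S^*KS-S^{*2}K-KS^2=\one\one^* .
\end{equation}
If $K\phi=0$, then $\one^*\phi=a^*K\phi=0$, and \eqref{eq:rankone} gives $KS\phi=0$. So $\ker K$ is invariant under $S$. If it were nonzero, it would contain a coordinate vector $e_k$, whereas $K_{kk}>0$. Thus $K>0$.

Next take $\phi=K^{-1}e_k$, so that $\one^*\phi=\bar a_k$ and $\phi^*KS^n\phi=s_k^n\,\phi^*K\phi$. By \eqref{eq:rankone} and the Cauchy--Schwarz inequality,
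\[
|a_k|^2\ge2\big(|s_k|^2-\Re s_k^2\big)\,\phi^*K\phi>0 .
\]
So each $s_k$ is a pole of $Z$, and the degree is $N+2$.

By \eqref{eq:polar}, $f^\perp=f\circ\sigma$. By \eqref{eq:sos}, $\rho>0$ off the real line, and $|Z'|^2=\partial\bar\partial\rho>0$ on it. The point $\omega$ has the single preimage $\infty$, where $f$ is an immersion. So $f$ is tangential and birational. The cusp divisor is read off from $dW=2iZ^\#dZ$.
\end{proof}

\begin{lemma}\label{lem:normal}
After an automorphism of $\B$ and a real M\"obius change of $s$, every birational tangential map of $\PP^1$ has the form \eqref{eq:ZW}, with $Ka=\one$ and all $a_k\ne0$. If the map is positive, then $K>0$.
\end{lemma}

\begin{proof}
Both $f$ and $f^\perp$ are birational. So, for all but finitely many real $s_0$, the point $f(s_0)$ has no other preimage, and the tangent line at $s_0$ pulls back to $2[s_0]+[s_1]+\dots+[s_N]$ with distinct points. Move such an $s_0$ to $\infty$, and take $\omega=f(\infty)$.

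Then $Z$ has simple poles at $\infty,s_1,\dots,s_N$, and $W$ has no other poles. The $s_k$ are non-real, and by \eqref{eq:chord} no two are conjugate. The automorphisms fixing $\omega$ act on $Z$ by all affine maps, so we may assume that $Z$ is as in \eqref{eq:ZW}. Since $dW=2iZ^\#dZ$ is regular at $\bar s_j$, we get $Z'(\bar s_j)=0$, that is, $Ka=\one$. This determines $W$ up to a real translation, which is an automorphism.

The functions $1,v_1,\dots,v_N$ are linearly independent. So if $f$ is positive, \eqref{eq:sos} gives $K\geq0$, and Lemma \ref{lem:formula} gives $K>0$.
\end{proof}

\subsection{Prescribing the cusps}

Let $\mathcal D$ be the space of effective divisors of degree $N$ on $\C\setminus\R$. It is an open subset of the space $\C^N$ of monic polynomials. Its components are indexed by the number of points in the upper half plane. Let $\mathcal D^+\subset\mathcal D$ be the set of cusp divisors of positive tangential maps.

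\begin{lemma}\label{lem:closed}
The set $\mathcal D^+$ is closed in $\mathcal D$.
\end{lemma}

\begin{proof}
Let $f_n$ be positive, with cusp divisors $D_n\to D\in\mathcal D$. Scale the lifts $z_n$ so that the coefficient matrix of $Q_n$ has trace $1$. Along a subsequence, $Q_n\to Q$, where $Q$ is positive semidefinite and nonzero.

The coefficient matrices of $\langle z_n(s),z_n(t)\rangle$ have signature $(2,1)$ and are bounded. After applying elements of $U(2,1)$, we may take the components of $z_n$ to be orthogonal eigenvectors of these matrices, scaled by the square roots of the moduli of the eigenvalues. Along a further subsequence, $z_n\to z$. The components of $z$ are orthogonal, and
\[
\rho(s)=4(\Im s)^2Q(s,s)\geq0 .
\]
The component of index $0$ is nonzero, because $\rho$ vanishes on $\R$ but not identically. If another component vanished, the two remaining ones would have a bounded quotient, and so would be proportional. Hence the three components are linearly independent.

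We can therefore pass to the limit in \eqref{eq:cross}. We get $z\times z'=RJz^\#$, where $R$ is a polynomial with divisor $D$. Suppose $z$ vanished to order $k\geq1$ at a real point. Then the left side would vanish there to order at least $2k$, and the right side to order exactly $k$. So $z$ has no real zeros. The same comparison at infinity shows that $\deg z=N+2$.

Finally, $Q(s,s)$ is a nonzero sum of squared moduli of polynomials, so it has finitely many zeros. By \eqref{eq:lambda}, each $\log\rho_n$ is superharmonic on $\C\setminus\R$. The minimum principle on small disks then shows that $\rho>0$ on $\C\setminus\R$. Thus $z$ defines a positive tangential map with cusp divisor $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
We claim that $\mathcal D^+=\mathcal D$. The case $N=0$ is given by $(s,is^2)$, so assume $N\geq1$.

\emph{Step 1.} The tuples $(s_1,\dots,s_N)$ with $K>0$ form an open subset of $\C^N$. By Lemma \ref{lem:formula}, the cusp divisor is a continuous map from this set to $\mathcal D^+$. Suppose two tuples give the same divisor. By Theorem \ref{thm:rigid}, their maps differ by an automorphism, which fixes $\omega$ and hence the line at infinity. So the tuples agree up to order. By invariance of domain, the cusp divisor is an open map. Together with Lemma \ref{lem:normal}, this shows that the divisor of every positive birational map is interior to $\mathcal D^+$.

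\emph{Step 2.} Take $s_k=kT\pm i$, with arbitrary signs and $T$ large. As $T\to\infty$ we have $K\to\frac14I$, and $Z'(kT+u)\to1+4/(u\mp i)^2$. So the cusps lie near the points $kT\pm3i$. Thus the interior of $\mathcal D^+$ meets every component of $\mathcal D$.

\emph{Step 3.} Suppose a tangential map $f$ is not birational. By Proposition \ref{prop:tangential}, $f=f_0\circ b$, where $f_0$ is tangential of degree $d_0\ge2$ and $b$ is a real rational function of degree $m\geq2$. Here $md_0=N+2$. The cusp divisor of $f$ is $b^*D_0$ plus the ramification divisor of $b$, where $\deg D_0=d_0-2$. It does not change when a real M\"obius map acts on both $b$ and $D_0$. So these divisors lie in a closed semialgebraic set $E\subset\mathcal D$ of real dimension at most
\[
\max_{m,d_0}\ \big((2m+1)+2(d_0-2)-3\big)\le2N-2 .
\]
Removing $E$ from a component of $\mathcal D$ leaves a connected dense set. By Step 1 and Lemma \ref{lem:closed}, $\mathcal D^+\setminus E$ is open and closed in $\mathcal D\setminus E$. By Step 2, it is all of $\mathcal D\setminus E$. Lemma \ref{lem:closed} now gives the claim.

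Part (a) follows from the claim and Theorem \ref{thm:rigid}. By uniqueness, every tangential map is equivalent to a positive one, which is (b). Part (c) follows from (b) and Lemmas \ref{lem:formula} and \ref{lem:normal}.
\end{proof}

In particular, for $d\geq4$ the rational spherical curves of degree $d$ depend on $2d-7$ real parameters modulo automorphisms of $\B$.

\begin{example}
The choice $N=1$, $s_1=-i$ gives the cubic
\[
Z=s-\frac4{s+i},\qquad W=is^2-8i-\frac{24}{s+i}.
\]
For $N=2$, the condition $K>0$ reads $|\bar s_1-s_2|^2>4\,|\Im s_1\,\Im s_2|$. If all the $s_k$ lie in one half plane, then $K$ is a Gram matrix of Bergman kernels and is always positive definite. In that case $Z'$ is a half plane version of Hedenmalm's canonical zero divisor \cite{Hed}. \eox
\end{example}

\section{Higher genus and knots}\label{sec:deform}

We now obtain new curves by deforming branched covers of rational ones. The deformation theory of embedded complex Legendrian submanifolds is developed in \cite{Mer}. We need a version for multiple covers, which we prove directly.

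\subsection{Deforming a multiple cover}

Fix a tangential map $f$ of $\PP^1$, now with $\sigma x=1/\bar x$. Assume that $f$ has degree $d\geq5$, is injective on $\T$, and has cusp divisor disjoint from its reflection. Since $\langle z',z\rangle=0$ on $\T$, the knot $L=f(\T)$ is Legendrian. It has a standard neighborhood with coordinates $(\vartheta,\xi,\eta)$ and contact form $d\xi-\eta\,d\vartheta$, in which $f(e^{i\vartheta})=(\vartheta,0,0)$; see \cite{Gei}. The \textbf{jet curve} of a multivalued function $h(\vartheta)$ is the curve $(\vartheta,h,h')$.

Let $(X,\sigma)$ have genus $g$. Let $b$ be a meromorphic function on $X$ of degree $m\geq g$, with simple zeros, such that $b^\#=1/b$ and $|b|=1$ only on $X^\sigma$. Its ramification divisor $R_b$ avoids $X^\sigma$, and $f\circ b$ is tangential. Call a meromorphic function $h$ on $X$ \textbf{admissible} if
\begin{itemize}
\item $h=h^\#$,
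\item $b^dh$ has no poles in $\{|b|\le1\}$, and
\item $dh$ vanishes on $R_b$, counting multiplicity.
\end{itemize}
On $X^\sigma$ we regard $h$ as an $m$-valued real function of $\vartheta=\arg b$.

\begin{proposition}\label{prop:deform}
Let $h$ be admissible. For small real $\epsilon$ there are tangential maps $f_\epsilon$ of $(X,\sigma)$, of degree $md$, such that $f_\epsilon(X^\sigma)$ is the jet curve of $\epsilon ch+O(\epsilon^2)$. Here $c=c(\vartheta)$ has no zeros, and the error is measured in $C^1$.
\end{proposition}

\begin{proof}
Let $F=\{([z],[w])\in\PP^2\times\PP^2:z\cdot w=0\}$. The form $\theta=w\cdot dz$ is a holomorphic contact form on $F$ with values in $\mathcal L=\mathcal O(1,1)$. Put $\mathcal E=\ker\theta$. The antiholomorphic involution $\kappa(z,w)=(J\bar w,J\bar z)$ satisfies $\kappa^*\theta=-\bar\theta$.

The map $\hat f=(z,Jz^\#)$ satisfies $\hat f^*\theta=0$. It is an immersion, by the assumption on the cusps. Put $\phi=\hat f\circ b$. With $z$ a polynomial lift of $f$, the sections of $\phi^*\mathcal L$ are the meromorphic functions with poles of order at most $d$ at the zeros and poles of $b$, and no other poles.

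Let $\Omega$ be the canonical bundle of $X$. Since $d\theta$ is nondegenerate on $\mathcal E$, the map $v\mapsto d\theta(v,d\phi)$ gives an exact sequence
\begin{equation}\label{eq:exact}
0\to b^*T\PP^1\to\phi^*\mathcal E\to\Omega\otimes\phi^*\mathcal L(-R_b)\to0 .
\end{equation}
The two line bundles here have degrees $2m$ and $2md-2m$, and $\phi^*\mathcal L$ has degree $2md$. All three degrees exceed $2g-2$. So $H^1$ vanishes for these bundles, and hence for $\phi^*\mathcal E$ and $\phi^*TF$. Also $H^1(\phi^*\mathcal L(-2R_b))=0$, because $\deg R_b\le4m-2$ and $d\geq5$.

The space of holomorphic maps $X\to F$ is therefore a manifold near $\phi$, with tangent space $H^0(\phi^*TF)$; see \cite[Section II.1]{Kol}. Over it, the spaces $H^0(\Omega\otimes\psi^*\mathcal L)$ form a holomorphic vector bundle, with a section $\Theta(\psi)=\psi^*\theta$. By Cartan's formula, its derivative at $\phi$ is locally
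\[
\Theta'(v)=d(\theta(v))+d\theta(v,d\phi).
\]
The second term vanishes on $R_b$. By \eqref{eq:exact}, $\Theta'$ maps $H^0(\phi^*\mathcal E)$ onto the sections that vanish on $R_b$. Moreover, $\theta(v)$ can be any section of $\phi^*\mathcal L$, and we can prescribe that section on $2R_b$. Two conclusions follow. First, $\Theta'$ is onto, so $M=\Theta^{-1}(0)$ is a manifold near $\phi$. Second, there is $v\in T_\phi M$ with $\theta(v)=ih$.

The map $\psi\mapsto\kappa\circ\psi\circ\sigma$ is an antiholomorphic involution of $M$ that fixes $\phi$. Since $h=h^\#$, averaging makes $v$ invariant without changing $\theta(v)$. So $v$ is the velocity of a smooth curve $\psi_\epsilon$ of fixed points of this involution. Let $f_\epsilon$ be the first component of $\psi_\epsilon$. Then $f_\epsilon^\perp=f_\epsilon\circ\sigma$. For small $\epsilon$, the map $f_\epsilon$ is an immersion along $X^\sigma$. We have $\rho>0$ off $X^\sigma$: near $X^\sigma$ because the factor $q$ in \eqref{eq:y2} stays positive, and elsewhere by compactness. So $f_\epsilon$ is tangential.

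The curve $f_\epsilon(X^\sigma)$ is Legendrian and smoothly close to a cover of $L$, so it is a jet curve. Along $L$, the form $d\xi$ is a nonzero multiple $c(\vartheta)$ of $\Im\langle dz,z\rangle$. The latter takes the value $h$ on $v$. This gives the expansion.
\end{proof}

All preimages under $f_\epsilon$ of a point of the sphere lie in $X^\sigma$, where $f_\epsilon$ is an immersion. So $f_\epsilon$ is birational as soon as its boundary curve has one simple point.

\begin{theorem}\label{thm:genus}
The double of every compact connected bordered Riemann surface is the normalization of the zero set of a spherical polynomial.
\end{theorem}

\begin{proof}
By Ahlfors \cite{Ahl}, the bordered surface has a proper holomorphic map onto the disk, and this map extends to the double $X$. Taking a power and then composing with an automorphism of the disk gives a function $b$ as above.

On the affine curve $X\setminus b^{-1}(\infty)$, choose a regular function $G$ such that $dG$ vanishes on $R_b$ and $G$ takes distinct real values on $b^{-1}(1)$. Take $f$ from Example \ref{ex:mono}, with $k=1$ and $d$ large. Then $h=G+G^\#$ is admissible. For small $\epsilon\neq0$, the $m$ points of $f_\epsilon(X^\sigma)$ over $\vartheta=0$ are distinct. So $f_\epsilon$ is birational.
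\end{proof}

\subsection{Knotted boundary zero sets}

Let $\tau_1,\dots,\tau_{m-1}$ be the standard generators of the braid group on $m$ strands. Write $\Delta^2$ for the full twist, $e$ for the exponent sum, and $\tb$ for the Thurston--Bennequin number. Call a braid \textbf{cuspidal} if its closure is a knot and it is a product, in any order, of exactly $m-1$ conjugates of $\tau_1^3$ and any number of conjugates of $\tau_1^2$.

We use the following theorem of Orevkov \cite{Ore}: any sequence of braids, each conjugate to the local braid of an algebraic function at a singular point, is the braid monodromy of an algebraic function on a disk.

\begin{lemma}\label{lem:satellite}
Let $\gamma$ be a cuspidal braid on $m$ strands. There is a number $k_0\geq5$ with the following property. Let $f$ be a tangential map of $\PP^1$ of degree $d$ that is injective on $\T$. Put $L=f(\T)$ and $t=\tb(L)$, and let $k$ be an integer with $k_0\le k\le d$. Then there is a tangential map of $\PP^1$ of degree $md$, injective on $\T$, whose boundary curve is the satellite of $L$ with pattern
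\[
\beta=\Delta^{2(t+k)}\gamma^{-1}
\]
in the Seifert framing. This knot has $\tb=mt+e(\beta)$.
\end{lemma}

\begin{proof}
By Step 1 in the proof of Theorem \ref{thm:rational}, a small perturbation of $f$ has cusp divisor disjoint from its reflection. This does not change the Legendrian type of $L$.

Let $\gamma'$ be $\gamma$ read backwards. It is cuspidal, and its mirror image is $\gamma^{-1}$. Apply Orevkov's theorem to the factors of $\gamma'$, and normalize the resulting curve. We get an $m$-sheeted cover of the disk with $m-1$ simple branch points and connected boundary. This cover is a disk, so its projection is a Blaschke product $b$, which we may assume has simple zeros. The algebraic function becomes a holomorphic function $G$, and $(b,G)$ traces out $\gamma'$ over $\T$. Each branch point has local braid $\tau_1^3$, so it is an ordinary cusp of the curve, and $G'=0$ there.

By Runge's theorem with interpolation, we may assume that $G$ is rational, has poles only on $b^{-1}(\infty)$, and has $dG=0$ at all critical points of $b$ in $\PP^1$. Then
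\[
h=\tfrac12\big(b^{-k}G+b^kG^\#\big)
\]
is admissible when $k\le d$ and $k$ is at least the largest order of a pole of $G$. On $\T$ we have
\[
h+\frac ik\frac{dh}{d\vartheta}=e^{-ik\vartheta}G+O(1/k).
\]
So for $k\ge k_0$ the jet curve of $h$ is embedded, and it traces out $\Delta^{-2k}\gamma'$ in the plane $\xi+i\eta$. The same holds for $f_\epsilon(\T)$ in Proposition \ref{prop:deform}, when $\epsilon\ne0$ is small.

When two strands of a jet curve have the same $\xi$, they pass each other clockwise in this plane. In the sphere such crossings are positive. So the pattern in the contact framing is the mirror image $\Delta^{2k}\gamma^{-1}$. Passing to the Seifert framing multiplies it by $\Delta^{2t}$. Finally, the formula for Legendrian satellites \cite{NT} gives
\[
\tb=m^2t+e(\Delta^{2k}\gamma^{-1})=mt+e(\beta).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:knots}
For every cuspidal braid $\gamma$, the closure of $\Delta^2\gamma^{-1}$ is isotopic to the boundary zero set of a spherical polynomial. In particular, this holds for the figure-eight knot. Every knot is smoothly concordant to the boundary zero set of a spherical polynomial.
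\end{theorem}

\begin{proof}
The boundary curve of Example \ref{ex:mono} with exponents $d-1$ and $1$ is a $(1,1-d)$ curve on a torus $|z_1|=\text{const}$. It is unknotted. The Reeb field is tangent to this torus, so $\tb=1-d$. Lemma \ref{lem:satellite} with $k=d$ large gives the first statement. For $\gamma=\tau_2^3\tau_1^3$ on three strands, $\Delta^2=(\tau_1^2\tau_2)^2$ and
\[
\Delta^2\gamma^{-1}=\tau_1^{-1}\tau_2\tau_1^2\tau_2^{-2}
=\tau_1^{-2}\tau_2\tau_1^{-1}\tau_2\tau_1 .
\]
This is conjugate to $(\tau_1^{-1}\tau_2)^2$, whose closure is the figure-eight knot.

For the last statement we first construct suitable slice knots. On four strands, the braid
\[
\gamma=(\tau_1\tau_2)^4\tau_3^3=\tau_1^3\,(\tau_2\tau_1^2\tau_2^{-1})\,\tau_2^3\,\tau_3^3
\]
is cuspidal. Using $\Delta^2=(\tau_3\tau_2\tau_1^2\tau_2\tau_3)(\tau_1\tau_2)^3$, we find
\[
\Delta^2\gamma^{-1}=\tau_3^{-2}\tau_2\tau_1^2\tau_2\tau_3\tau_2^{-1}\tau_1^{-1}
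=\tau_3^{-2}\tau_2\tau_1^2\tau_3^{-1}\tau_2\tau_3\tau_1^{-1}.
\]
This is conjugate to $\tau_1^2\tau_2\tau_1^{-1}\tau_3^{-1}\tau_2\tau_3^{-1}$, the standard braid for the stevedore knot $6_1$, which is slice. Its exponent sum is $1$. So for all large $d$ we obtain a slice boundary knot of degree $4d$ with $\tb=5-4d$.

Now apply Lemma \ref{lem:satellite} repeatedly, with $m=2$, $\gamma=\tau_1^3$ and $k=1-t$. The pattern is $\tau_1^{-1}$, so the knots remain slice. Each step replaces the degree and the Thurston--Bennequin number $(d,t)$ by $(2d,2t-1)$. Since $d+t=5$ at the start, the condition $k_0\le k\le d$ persists, and
\begin{equation}\label{eq:growth}
d+t\to\infty,\qquad t\to-\infty .
\end{equation}

Finally, let the closure of a braid $\beta$ on $m\geq2$ strands be any knot. After conjugation, $\beta^{-1}=\tau_1^3\cdots\tau_{m-1}^3\,\pi$ with $\pi$ a pure braid. The standard generators $A_{ij}$ of the pure braid group are conjugates of $\tau_1^2$. Their product, in a suitable order, is the central element $\Delta^2$. So each $\Delta^2A_{ij}^{-1}$ is a product of conjugates of $\tau_1^2$, and $\gamma=\Delta^{2n}\beta^{-1}$ is cuspidal for some $n\geq0$.

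By \eqref{eq:growth}, there is a slice boundary knot $L$ with $k_0\le n-t\le d$, where $k_0$ is the constant for this $\gamma$. Lemma \ref{lem:satellite} with $k=n-t$ realizes the satellite of $L$ with pattern $\beta$. Since $L$ is slice, this satellite is concordant to the closure of $\beta$.
\end{proof}

\end{document}
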